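\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Breg}{\mathcal{B}^{\rm reg}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Hitchin monodromy for small twists and with poles]{Monodromy of the $SL(n)$ and $GL(n)$ Hitchin fibrations for small twists and with poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

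\begin{abstract}
We study the monodromy of the $L$-twisted $SL(n,\C)$ and $GL(n,\C)$ Hitchin fibrations on a compact Riemann surface of any genus $g$, without assuming that $L$ is canonical or of degree greater than $2g-2$. We prove that Baraglia's description by a skew-symmetric vanishing lattice holds whenever $n\deg(L)>2g$, and that this bound is sharp. For $n\ge 3$ and any $L$ with $h^0(L^n)\ge 3$, we show that the monodromy group has finite index in the symplectic group of the Prym lattice exactly when the linear system of spectral curves is birational, and we then compute the group. Base points impose new congruence conditions. The method also applies to Hitchin systems with poles. In particular it gives the monodromy group of the strongly parabolic Hitchin system with full flags.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Monodromy of the Hitchin fibration}
This paper computes the monodromy of the Hitchin fibration for twisting line bundles of small degree. Let $\Sigma$ be a compact Riemann surface of genus $g\ge 0$ with canonical bundle $K$, let $L$ be a line bundle of degree $l>0$ and let $n\ge 2$. Write $\pi:tot(L)\to\Sigma$ for the projection and $\lambda$ for the tautological section of $\pi^*L$. A point $a$ of the Hitchin base $\A=\bigoplus_{j=2}^nH^0(\Sigma,L^j)$ defines the spectral curve $S_a\subset tot(L)$, the zero locus of
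\[
s_a=\lambda^n+\textstyle\sum_j a_j\lambda^{n-j}.
\]
Whenever we speak of $\A$ we assume that some spectral curve $S$ is smooth. Put
\[
\Lambda_S=H_1(S,\Z),\qquad \Lambda_P=\ker\big(\pi_*:\Lambda_S\to H_1(\Sigma,\Z)\big),
\]
with the intersection form $\la\;,\;\ra$. These are the lattices of the regular fibres of the $GL(n,\C)$ and $SL(n,\C)$ Hitchin fibrations \cite{bnr}. Let $\Gamma\subseteq Sp(\Lambda_S)$ be the monodromy group of the family of smooth spectral curves. It fixes the orthogonal complement of $\Lambda_P$, so it acts faithfully on $\Lambda_P$. Thus $\Gamma$ is the monodromy group of both fibrations.

In rank $2$ this group was studied by Copeland \cite{cop}, Schaposnik \cite{sch} and Baraglia--Schaposnik \cite{bs}, and in the parabolic setting by Kydonakis--Sun--Zhao \cite{ksz}. Baraglia \cite{bar} determined it for all $n$, assuming that $g>1$ and that $L=K$ or $l>2g-2$. For sufficiently ample linear systems on simply connected surfaces there are finer results of Banerjee--Salter \cite{basa}.

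Baraglia's proof uses the degree of $L$ to bring two branch points together along an arbitrary arc, and to know that the discriminant is irreducible. Neither is available in small degree, where the linear system may have small dimension, base points and cuspidal edges. We keep two of his ideas: to work near cyclic spectral curves, and to identify the group by Janssen's theory, as Beauville \cite{bea} did for hypersurfaces. The other steps need different arguments.

\subsection{Vanishing lattices}
For a vector $\delta$ in a lattice $V$ with an alternating form, put $T_\delta(x)=x+\la\delta,x\ra\delta$. For $\Delta\subset V$, let $\Gamma_\Delta$ be the group generated by the $T_\delta$ with $\delta\in\Delta$. Following Janssen \cite{jan1}, $(V,\Delta)$ is a {\em vanishing lattice} if $\Delta$ spans $V$, is a single $\Gamma_\Delta$-orbit, and contains two vectors with pairing $1$. We use the names of vanishing lattices from \cite{jan2}, which are recalled in \cite[\S5]{bar}.

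\subsection{Main results}\label{secresults}
Our first result gives the optimal range of degrees for Baraglia's classification. The condition $nl\ge3$ below only excludes the case $(g,n,l)=(0,2,1)$, in which $\Lambda_P=0$.

\begin{theorem}\label{thmdegree}
Suppose that $nl>2g$ and $nl\ge 3$. Then $\Gamma=\Gamma_\Delta$ for a vanishing lattice $(\Lambda_P,\Delta)$ of type
\begin{enumerate}
\item $A'(1,\dots,1,2,\dots,2;0)$, if $n=2$,
\item $O^\#_a(1,\dots,1,n,\dots,n;0)$ with $a=m(m+1)l/2$ mod $2$, if $n=2m+1$,
\item $O^\#_a(1,\dots,1,n,\dots,n;0)$ with $a=ml/2$ mod $2$, if $n=2m>2$ and $l$ is even,
\item $Sp^\#(1,\dots,1,n,\dots,n;0)$, if $n>2$ is even and $l$ is odd.
\end{enumerate}
Here $\Lambda_P$ has rank $(n-1)(nl+2g-2)$ and $n$ occurs $g$ times. For every $(g,n,l)$ with $4\le nl\le 2g$ there is a pair $(\Sigma,L)$ for which this conclusion is false.
\end{theorem}

\begin{remark}
Two details differ from \cite{bar}. The number in (2) is printed there as $m(m-1)l/2$, but the sum being evaluated is $l+2l+\dots+ml$. The two agree modulo $2$ when $l$ is even. Also, the case $n=g=2$, $L=K$ is among our counterexamples, so it should be excluded there.
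\end{remark}

Below this bound the answer depends on the geometry of $L$. We call $\A$ {\em birational} if the sections $s_a$ map $tot(L)$ birationally onto its image. Equivalently, the functions $a_j/\lambda^j$ generate the function field of $tot(L)$.

\begin{theorem}\label{thmcriterion}
Let $n\ge3$ and $h^0(L^n)\ge3$. The following are equivalent:
\begin{enumerate}
\item $\A$ is birational.
\item $\Gamma$ has finite index in $Sp(\Lambda_P)$.
\item $\Gamma$ acts irreducibly on $\Lambda_P\otimes\C$.
\end{enumerate}
\end{theorem}

We now describe the group. Let $F\subset\Sigma$ be the set of common zeros of all elements of $\A$. For $x\in F$, the map $a\mapsto da_n(x)$ is a non-zero linear form on $\A$, defined up to scale. Partition $F=F_1\sqcup\dots\sqcup F_s$ by proportionality of these forms. Let $\ell_x$ be a small loop around $x$, and put
\[
V=\ker\Big(\pi_*:\Lambda_S\to H_1(\Sigma\setminus F,\Z)/\la n\ell_x : x\in F\ra\Big),\qquad
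G=\{\psi\in Sp(\Lambda_S) : (\psi-1)\Lambda_S\subseteq V\}.
\]
If $|F|\le1$, then $V=\Lambda_P$ and $G$ is the stabiliser of $\pi_*$.

If $(n-1)l$ is even, choose a meromorphic section $\eta$ of $KL^{n-1}$ whose order at every point is even. If $(n-1)l$ is odd and $F\neq\emptyset$, choose $\eta$ to have odd order at one point of $F$ and even order elsewhere. In both cases $\frac12\pi^*{\rm div}(\eta)$ is a theta characteristic of $S$. Let $q:\Lambda_S\to\Z_2$ be its quadratic function and $G_q\subseteq G$ the stabiliser of $q$. On
\[
V^\#=\{y\in\Lambda_S\otimes\Q : \la y,V\ra\subseteq\Z\}
\]
define functions with values in $\Q/2\Z$ by
\begin{equation}\label{equQ}
Q_\psi(y)=\la y,\psi y-y\ra+q(\psi y-y)\quad(\psi\in G_q),\qquad
Q_i(y)=\sum_{x\in F_i}\Big(\frac{m_x^2}{n}+(1+\ord_x\eta)m_x\Big).
\end{equation}
Here $m_x/n$ is the value on $\ell_x$ of the character $\la y,\;\ra:\Lambda_S/V\to\Q/\Z$.

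\begin{theorem}\label{thmexact}
Suppose that $n\ge3$, $h^0(L^n)\ge3$ and $\A$ is birational.
\begin{enumerate}
\item If $F=\emptyset$ and $(n-1)l$ is odd, then $\Gamma=G$.
\item Otherwise $\Gamma=\{\psi\in G_q : Q_\psi\in\Z Q_1+\dots+\Z Q_s\}$. For $|F|\le1$ this is all of $G_q$.
\end{enumerate}
\end{theorem}

In rank $2$, an arc $\gamma$ joining two branch points lifts to a cycle $c_\gamma\in\Lambda_P$.

\begin{theorem}\label{thmranktwo}
Let $n=2$, $h^0(L^2)\ge3$ and $(g,l)\ne(0,1)$. If $|L^2|$ defines a birational map, then $\Gamma$ has finite index in $Sp(\Lambda_P)$. It is generated by the $T_{c_\gamma}$, for all arcs $\gamma$ joining two branch points outside $F$, together with one element $\prod_{x\in F_i}T^2_{c_{\gamma_x}}$ for each $i$. Here $\gamma_x$ is a suitable arc from $x$ to a branch point outside $F$. If $F=\emptyset$, the conclusion of Theorem \ref{thmdegree} holds if and only if $|L^2|$ is birational.
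\end{theorem}

The hypothesis $h^0(L^n)\ge3$ holds if $nl\ge g+2$ or $h^0(L)\ge2$. Without it Theorem \ref{thmcriterion} is false (Remark \ref{rempencil}). We do not determine $\Gamma$ in general when $h^0(L^n)\le2$, nor in the non-birational cases.

\subsection{Applications}
Prescribing polar parts or vanishing orders of the coefficients $a_j$ replaces $\A$ by an affine subspace, over which all spectral curves may be singular. Our proofs are written for such subspaces (Theorem \ref{thmgeneral}). For $g\ge2$ and $n\ge3$, it follows that every strongly parabolic Hitchin system has monodromy of finite index in $Sp(\Lambda_P)$, and we obtain the exact group for full flags. We also extend Baraglia's computation of the restriction of cohomology to a regular fibre.

\subsection{Structure of the paper}
In \S\ref{secspectral} we introduce the families of spectral curves, and in \S\ref{seclattices} their lattices and quadratic functions. In \S\ref{secvc} we construct vanishing cycles and find their span. In \S\ref{secvl} we show that they form a vanishing lattice and describe its group by congruences. The main theorems are proved in \S\ref{secproofs} and the applications in \S\ref{secappl}.

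\section{Spectral curves and the regular locus}\label{secspectral}

Homology has integer coefficients unless stated otherwise. Let $\B$ be an affine subspace of $\bigoplus_{j=1}^nH^0(\Sigma,L^j)$ and let $W$ be its space of translations. Consider the conditions:
\begin{itemize}
\item[(H1)] $W$ contains $N=H^0(\Sigma,L^n(-D))$, where $D\ge0$, the bundle $L^n(-D)$ is base point free of degree $k\ge3$, and $\dim N\ge3$.
\item[(H2)] $n\ge3$, and $W$ contains a non-zero $u\in H^0(\Sigma,L^j)$ for some $j<n$.
\item[(H3)] The sections $s_a$, $a\in\B$, define a map $\phi$ from $tot(L)$ to a projective space which is birational onto its image.
\end{itemize}
We assume all three through \S\ref{secvl}. Sections \ref{seccyclic} and \ref{secarcs} use only (H1), and are valid for $n=2$ as well.

Fix a non-zero meromorphic section $\eta$ of $KL^{n-1}$. Choose a non-empty finite set $E\subset\Sigma$ containing the support of $D$, the zeros and poles of $\eta$, and the points where the map defined by $N$ is not an immersion. Put $\Sigma^\circ=\Sigma\setminus E$ and $X^\circ=\pi^{-1}(\Sigma^\circ)$. Then $\phi$ is a morphism on $X^\circ$. It contracts no curve, since $N$ is non-constant on horizontal curves and $s_a$ has degree $n$ on fibres.

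By Bertini's theorem, $S_a^\circ=S_a\cap X^\circ$ is smooth and connected for general $a$. Let $\Breg$ be a dense Zariski open subset of $\B$ over which these smooth curves form a fibre bundle. Let $S^\circ$ be the fibre over a basepoint and $S$ its smooth compactification. Define $\Lambda_S,\Lambda_P,\Gamma$ as before. Passing to a dense Zariski open subset does not change a monodromy group, so $\Gamma$ is independent of the choice of $\Breg$.

At a point $y\in X^\circ$ with $\lambda u\ne0$, the sections in $N\oplus\C u\lambda^{n-j}$ have arbitrary $1$-jets. Hence
\[
\mathcal N=\{(y,a)\in X^\circ\times\B : \lambda u(y)\neq0,\ S_a\text{ is singular at }y\}
\]
is irreducible of dimension $\dim\B-1$. The closure $\mathcal D$ of its image in $\B$ is the affine part of the dual variety of $\ov{\phi(X^\circ)}$. The proof of Proposition \ref{propcycles} exhibits points of $\mathcal N$ at which the singularity is a node. At such a point $\mathcal N\to\B$ is an immersion, so $\mathcal D$ is a hypersurface. In general it is only one component of the discriminant.

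Let $Y\subseteq X^\circ$ be a dense Zariski open subset on which $\phi$ is an embedding, and let $\ov Y$ be its projective closure. Choose a Whitney stratification of $\ov Y$ with open stratum $Y$. By biduality, $\mathcal D$ is not contained in the dual variety of any other stratum. So a general point of $\mathcal D$ is a hyperplane which is transverse to these strata and meets $Y$ in a curve with a single node. The monodromy around it is a Dehn twist about the vanishing cycle of the node.

Let $\Delta^\circ\subset H_1(S^\circ)$ consist of these vanishing cycles, with both orientations and transported along all paths. Let $\Delta$ be its image in $\Lambda_S$. Then $\Gamma_\Delta\subseteq\Gamma$. Since $\mathcal D$ is irreducible, $\Delta$ is a single $\Gamma$-orbit up to sign.

\begin{lemma}\label{lemnode}
Let $a_\tau$, $0\le\tau\le1$, be a path in $\B$ starting at the basepoint. Suppose that $(y,a_1)\in\mathcal N$ is a node. Let $\delta_\tau$, $\tau<1$, be a continuous family of loops in the smooth loci of the $S^\circ_{a_\tau}$, equal to the vanishing cycle of this node for $\tau$ near $1$. Then $\delta_0\in\Delta^\circ$.
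\end{lemma}
\begin{proof}
Near $a_1$, the curves with a singular point near $y$ form a smooth hypersurface germ contained in $\mathcal D$. It contains general points of $\mathcal D$. Perturb the path so that it ends at one of them and otherwise lies in $\Breg$. The loops persist under the perturbation.
\end{proof}

\section{The lattices $\Lambda_S$ and $V$}\label{seclattices}

\subsection{Cyclic covers}\label{seccyclic}
By the zeros of $v\in N$ we mean its zeros as a section of $L^n(-D)$. Let $N^\circ$ be the set of $v$ with $k$ distinct zeros, all in $\Sigma^\circ$. For such a $v$, let $P$ be its set of zeros, let $C_v\subset X^\circ$ be the curve $\lambda^n+v=0$, and put
\[
M_v=\ker\big(H_1(C_v)\to H_1(\Sigma^\circ)\big).
\]
Let $t$ be the deck transformation $\lambda\mapsto e^{2\pi i/n}\lambda$. Suppose that $\gamma$ is a path in $\Sigma^\circ$ which meets $P$ exactly in its endpoints. A lift $\tilde\gamma$ gives a cycle $c_\gamma=\tilde\gamma-t\tilde\gamma\in M_v$. We call the $\pm t^ic_\gamma$ the {\em cycles of $\gamma$}. An {\em arc} is an embedded such path with distinct endpoints, taken up to isotopy. Two arcs are {\em adjacent} if they are disjoint except for one common endpoint.

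Over a disc containing $r$ zeros, $C_v$ is the Milnor fibre of $\lambda^n+z^r$. We use the following standard facts about it; see \cite[\S\S3.3, 4.2, 4.3, 5.2]{bar}.
\begin{itemize}
\item[(C1)] Over a neighbourhood of an arc $\gamma$, identify $C_v$ with $\lambda^n+z^2+1=0$, a double cover of the $\lambda$-plane. The cycles of $\gamma$ are the lifts of the sides of the regular polygon formed by the roots of $\lambda^n+1$. In particular $\la c_\gamma,tc_\gamma\ra=\pm1$ if $n\ge3$. The half twist along $\gamma$ lifts to a product of Dehn twists about cycles of $\gamma$.
\item[(C2)] If $\gamma,\gamma'$ are adjacent, then $\la c_\gamma,t^ic_{\gamma'}\ra=\pm1$ for some $i$.
\item[(C3)] The cycles of a chain of $k-1$ arcs include the standard distinguished basis for $\lambda^n+z^k$. If $n,k\ge3$ and $(n,k)\ne(3,3)$, they therefore include such a basis for the $E_6$ singularity $x^3+y^4$.
\end{itemize}
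We also need:
\begin{itemize}
\item[(C4)] Suppose that a graph with vertex set $P$ is a deformation retract of the complement of finitely many points in $\Sigma^\circ$. Then the cycles of its edges span $M_v$. The same holds with an open subsurface in place of $\Sigma^\circ$.
\end{itemize}
Indeed, small loops around the deleted points lift to $C_v$. So any class in $M_v$ is represented by a cycle in the preimage of the graph whose projection is zero. The coefficients of such a cycle on the lifts of each edge sum to zero.

Cyclic covers occur inside spectral curves as follows. Let $a\in\B$ and $v\in N^\circ$, and suppose that the line $a+\C v$ meets $\Breg$. Then $a+R^nv\in\Breg$ for all large real $R$. We call this set of points a {\em cyclic ray}. After replacing $\lambda$ by $R\lambda$ and dividing by $R^n$, the equation of the spectral curve becomes $\lambda^n+v+O(1/R)$. Any compact part of $C_v$ therefore embeds in the spectral curve for large $R$. At points of the ray we obtain a homomorphism
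\[
\iota:H_1(C_v)\to H_1(S^\circ),
\]
which is parallel along the ray and preserves $\pi_*$ and the intersection form. We also write $\iota$ for its composite with $H_1(S^\circ)\to\Lambda_S$.

\subsection{The lattice $V$}
Let $V^\circ$ be the kernel of $\pi_*:H_1(S^\circ)\to H_1(\Sigma^\circ)$, and let $V$ be its image in $\Lambda_S$. For $p\in S\setminus S^\circ$, let $e_p$ be the ramification index and $\ell_p$ a small loop around $p$. For $x\in E$ put $d_x=\gcd\{e_p:\pi(p)=x\}$.

\begin{proposition}\label{propV}
We have $\Lambda_S/V\simeq H_1(\Sigma^\circ)/\la d_x\ell_x : x\in E\ra$, and $\Gamma$ acts trivially on this group. The lattice $V$ has finite index in $\Lambda_P$. It equals $\Lambda_P$ if and only if the $d_x$ are pairwise coprime.
\end{proposition}
\begin{proof}
A loop in $\Sigma^\circ$ based at a point of $P$ lifts to a loop in $C_v$. Applying $\iota$, we see that $\pi_*:H_1(S^\circ)\to H_1(\Sigma^\circ)$ is onto. This map is monodromy invariant and sends $\ell_p$ to $e_p\ell_{\pi(p)}$. This gives the first assertion. It follows that $\Lambda_P/V$ is the quotient of $\bigoplus_x\Z/d_x$ by $(1,\dots,1)$, which gives the others.
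\end{proof}

In particular the intersection form is non-degenerate on $V$.

\subsection{Quadratic functions}\label{secquad}
The form $\omega=\pi^*\eta/\partial_\lambda s_a$ is holomorphic and nowhere zero on $S^\circ$. By \cite{joh}, it defines a function $q^\circ:H_1(S^\circ)\to\Z_2$ with $q^\circ(x+y)=q^\circ(x)+q^\circ(y)+\la x,y\ra$. Its value on a simple closed curve $c$ is $1$ plus the winding number of $\omega(\dot c)$. This function is monodromy invariant, and
\[
q^\circ(\ell_p)=\ord_p\omega \pmod 2.
\]
On either branch of a node in $X^\circ$, the form $\omega$ has a simple pole. Hence $q^\circ=1$ on $\Delta^\circ$.

The kernel of $V^\circ\to V$ consists of the sums $\sum m_p\ell_p$ which vanish in $H_1(\Sigma^\circ)$. So $q^\circ|_{V^\circ}$ descends to $V$ if and only if the following holds.
\begin{itemize}
\item[(O)] If $m_p$ are integers such that $\sum_{\pi(p)=x}m_pe_p$ is independent of $x\in E$, then $\sum_pm_p\ord_p\omega$ is even.
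\end{itemize}

\section{Constructing vanishing cycles}\label{secvc}

\subsection{A local model}
We use the trinomials $y^b+\alpha y^e+1$ with $0<e<b$. Reduction to trinomials was used by Esterov and Lang \cite{el} to compute braid monodromy. We need a statement about individual arcs, which does not require $b$ and $e$ to be coprime.

The roots of the trinomial form the fibre over $\alpha$ of $h(y)=-(y^b+1)/y^e$. The map $h:\C^*\to\C$ is proper of degree $b$ and has $b$ simple critical points. Join $0$ to the critical values by paths which meet only at $0$. Each critical point then gives an arc in $\C^*$ joining two roots of $y^b+1$. These $b$ arcs form a graph which is a deformation retract of $\C^*$.

\begin{lemma}\label{lemtrinomial}
Let $b\ge3$. A set of arcs which contains these $b$ arcs and is stable under half twists along its members contains every arc in $\C^*$ joining two roots.
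\end{lemma}
Here and below, half twists are allowed in both directions.
\begin{proof}
The graph is connected and has exactly one cycle. If the cycle misses a vertex, then at some vertex an edge $\gamma$ of the cycle is next, in the cyclic order, to an edge $\gamma'$ outside the cycle. A half twist along $\gamma'$ slides the end of $\gamma$ along $\gamma'$. Replacing $\gamma$ by its image lengthens the cycle. We may therefore assume that the graph is a $b$-gon around $0$. The $b$-strand braid group of $\C^*$ is generated by the half twists along the sides and a rotation which permutes the sides \cite[\S2.1]{el}. So the orbit of the sides under these half twists is invariant under the braid group. That group is transitive on arcs.
\end{proof}

\subsection{Vanishing arcs}\label{secarcs}
Suppose that $v_*\in N$ has a zero of order exactly $2$ at $x\in\Sigma^\circ$. A nearby element of $N^\circ$ has two zeros close to $x$, joined by a short arc. Its transports along paths in $N^\circ$ are called {\em vanishing arcs}. The pairs $(x,v_*)$ form a connected manifold, so the vanishing arcs at $v$ form one orbit of $\pi_1(N^\circ,v)$.

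The set of {\em admissible arcs} is the smallest set which contains the vanishing arcs and is stable under half twists along its members. It is preserved by transport.

We will use a general pencil $N_0\subset N$. Its members have at most double zeros in $\Sigma^\circ$. Some member has such a double zero, because $\dim N\ge3$. Moreover:
\begin{equation}\label{equtwo}
\text{every non-zero $v\in N_0$ has at least two zeros in $\Sigma^\circ$, counted with multiplicity.}
\end{equation}
To see this we may assume that $v$ vanishes at some $x\in E$. Then $v$ is a general element of $H^0(L^n(-D-x))$. This space has dimension at least $2$. Its moving part has degree at least $2$ if $g>0$, and degree $k-1\ge2$ if $g=0$.

\begin{lemma}\label{lemlocal}
Let $x\in E$ and let $e$ be the least positive vanishing order at $x$ of an element of $N$. Suppose that $v_*$ has order $e$ at $x$. Let $U$ be a small disc around $x$ and let $v\in N^\circ$ be close to $v_*$. Then every arc in $U\setminus\{x\}$ is admissible. The cycles of every path in $U\setminus\{x\}$ lie in the span of the cycles of admissible arcs.
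\end{lemma}
\begin{proof}
Small balls in $N$ meet $N^\circ$ in connected sets. So the truth of the statement is locally constant in $v_*$, and it suffices to treat one $v_*$. Choose $w_0,w_1,w_2\in N$ with leading terms $1,z^e,z^b$ at $x$, where $b>e$. Let $U'$ be a small disc around $x$ whose closure contains no other zero of $w_2$ and no other point of $E$. In the coordinate $y=z/\rho$,
\[
\rho^{-b}\big(w_2+\alpha\rho^{b-e}w_1+\rho^bw_0\big)\longrightarrow y^b+\alpha y^e+1\qquad(\rho\to0).
\]
The simple critical points of $h$ persist for small $\rho$, and the paths leading to them can be perturbed into $N^\circ$. So for an element of $N^\circ$ close to $w_2$, the punctured disc $U'\setminus\{x\}$ retracts onto a graph of vanishing arcs through all $b$ zeros in $U'$.

By (C4), the assertion about paths holds in $U'\setminus\{x\}$. If $e=1$ there is no arc in $U$. If $e\ge2$, then $b\ge3$ and all arcs in $U'\setminus\{x\}$ are admissible by Lemma \ref{lemtrinomial}. By transport, these conclusions hold at every point of $N^\circ$ near $w_2$. Now take $v_*=w_2+\epsilon w_1$ with $\epsilon\ne0$ small.
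\end{proof}

\begin{proposition}\label{proparcs}
Let $v\in N^\circ$.
\begin{enumerate}
\item The cycles of admissible arcs span $M_v$.
\item There is a disc in $\Sigma^\circ$ which contains $P$ and in which every arc is admissible.
\item Any two admissible arcs are joined by a sequence of admissible arcs in which consecutive members are adjacent.
\end{enumerate}
\end{proposition}
\begin{proof}
We may assume that $v\in N_0$. The pencil gives a map $f:\Sigma\to\PP^1$ with $f^{-1}(0)=P$. Call the critical values of $f$ and the points of $f(E)$ {\em special}, and arrange that $\infty$ is not special. Join $0$ to the special values by paths in $\C$ which meet only at $0$. Their preimage is a deformation retract of $\Sigma\setminus f^{-1}(\infty)$. It is a union of stars, whose centres lie over special values and whose ends lie in $P$.

A star centred in $\Sigma^\circ$ either has one leg, and we discard it, or has two legs and is a vanishing arc. A star centred at $x\in E$ has $e$ legs, with $e$ as in Lemma \ref{lemlocal}. Replace it by a thin $e$-gon around $x$ with the same vertices; this is a loop if $e=1$. We obtain a graph with vertex set $P$ which is a deformation retract of $\Sigma^\circ\setminus f^{-1}(\infty)$. By Lemma \ref{lemlocal}, its edges other than loops are admissible, and the cycles of its loops lie in the span of the cycles of admissible arcs. Now (C4) gives (1).

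Adjacency generates an equivalence relation on admissible arcs. The graph is connected and has $k\ge3$ vertices, so its edges other than loops lie in one class $\mathcal C$. A half twist along a member of $\mathcal C$ fixes that member and preserves adjacency and admissibility. It therefore preserves $\mathcal C$. Let $U$ be a thin disc neighbourhood of a spanning tree. The half twists along the edges of the tree generate the braid group of $U$ \cite{ser}. So every arc in $U$ belongs to $\mathcal C$, which gives (2).

For (3) we show that $\pi_1(N^\circ,v)$ preserves $\mathcal C$. By Zariski's theorem it suffices to consider the loop around one special value, and to show that it sends some member of $\mathcal C$ into $\mathcal C$. The corresponding braid is supported near the stars over that value, and rotates each of them by one step. If one of these stars has at least two legs, the braid permutes the edges arising from it. Otherwise the stars are disjoint segments. By \eqref{equtwo}, two of them have centres in $\Sigma^\circ$, and the braid is trivial near these two. Their ends can be joined by an arc in $U$ which avoids the other segments, and the braid fixes this arc.

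Thus $\mathcal C$ is invariant. It contains a vanishing arc, so it contains all of them. Being stable under its own half twists, it contains every admissible arc.
\end{proof}

\subsection{Vanishing cycles of spectral curves}

\begin{proposition}\label{propcycles}
On a cyclic ray, $\iota$ maps the cycles of every admissible arc into $\Delta$.
\end{proposition}
\begin{proof}
The set $\Delta$ is stable under $\Gamma_\Delta$. By (C1) it therefore suffices to treat a vanishing arc $\gamma$. Let it come from a double zero $x$ of $v_*$. After moving $(x,v_*)$ slightly, we have $u(x)\ne0$. Choose $w\in N$ with $w(x)\neq0$, otherwise general. After rescaling $u$ and $w$, we may assume that locally $v_*=z^2$ and $u(0)=w(0)=1$.

Write the ray as $a+R^nv$. Move $v$ in $N^\circ$ to $v_*+\rho^{2n}w$, with $\rho$ small, along a path which takes $\gamma$ to the short arc near $x$. For large $R$ this gives a path in $\B$ along which the cycles of $\gamma$ are transported inside the smooth loci of the spectral curves. Next consider the points
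\[
a+R^n(v_*+\rho^{2n}w)+R^j\rho^{2j}\alpha u\in\B,
\]
with $\alpha$ in a large fixed disc. Substitute $\lambda=R\rho^2y$ and $z=\rho^n\zeta$, and divide the equation by $R^n\rho^{2n}$. Letting first $R\to\infty$ and then $\rho\to0$, we get
\[
y^n+\alpha y^{n-j}+1+\zeta^2=0,
\]
uniformly on compact sets. This is the double cover branched at the roots of a trinomial with $(b,e)=(n,n-j)$. As a function of $(y,\zeta)$, the parameter $\alpha$ has $n$ non-degenerate critical points, all with $y\ne0$. Their vanishing cycles at $\alpha=0$ are the lifts of the $n$ arcs of Lemma \ref{lemtrinomial}.

For small $\rho$ and large $R$ these critical points persist and give nodes belonging to $\mathcal N$. By Lemma \ref{lemnode}, the $n$ lifts lie in $\Delta$. A half twist in the $y$-plane lifts to the Dehn twist about the lifted arc. So by Lemma \ref{lemtrinomial}, the lift of every arc in $\C^*$ joining two roots of $y^n+1$ lies in $\Delta$. By (C1) these lifts include the cycles of $\gamma$.
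\end{proof}

\subsection{The span of the vanishing cycles}
When there are base points, the cycles just constructed need not span $V$. The usual Lefschetz argument would involve all components of the discriminant. The next lemma shows that the dual variety alone is enough.

\begin{lemma}\label{lemspan}
Let $Y\subset\PP^m$ be a smooth connected locally closed surface whose dual variety $\mathcal D$ is a hypersurface. Let $C$ be a general hyperplane section of $Y$. The vanishing cycles associated with general points of $\mathcal D$, transported along all paths, span the kernel of $H_1(C)\to H_1(Y)$.
\end{lemma}
\begin{proof}
The vanishing cycles lie in the kernel. Since $H_1(C)$ is finitely generated, it suffices to prove the following for every $r\ge2$: a class $\xi\in H^1(C,\Z/r)$ which is zero on all vanishing cycles extends to $Y$. Cohomology in this proof has coefficients in $\Z/r$.

Let $\Pi\simeq\PP^3$ be a general linear system of hyperplanes containing $C$. For $y\in Y$, let $\Pi_y\subset\Pi$ be the plane of hyperplanes through $y$. The map $y\mapsto\Pi_y$ is a general projection of $Y$. It has finite fibres, and the closure $Z$ of its image is a surface with dual variety $\mathcal D\cap\Pi$. As in \S\ref{secspectral}, there is a Zariski open set $U\subset\Pi$ which meets $\mathcal D$, and whose points are hyperplanes transverse to the strata of $\ov Y\setminus Y$ and cutting $Y$ in a connected curve with at most one node.

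For general $y$, the plane $\Pi_y$ is transverse to a fixed Whitney stratification of $\Pi\setminus U$. Otherwise $Z$ would be the dual variety of a stratum. By biduality that stratum would be dense in $\mathcal D\cap\Pi$, which is impossible as $U$ meets $\mathcal D$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[II.5.1]{gm}, the pair $(U,U\cap\Pi_y)$ is $2$-connected.

Let $p:I\to U$ be the family of hyperplane sections of $Y$. At a nodal section, the stalk of $R^1p_*(\Z/r)$ consists of the classes on a nearby smooth section which are zero on the local vanishing cycle. So the classes which are zero on all vanishing cycles form a locally constant subsheaf on the whole of $U$. It becomes constant on a connected finite cover $\tilde U\to U$. Let $\tilde p:\tilde I\to\tilde U$ be the pulled back family and $\tilde U_y$ the preimage of $U\cap\Pi_y$. Then $\xi$ defines a global section of $R^1\tilde p_*(\Z/r)$. Also $\tilde U_y$ is connected, and $H^i(\tilde U)\to H^i(\tilde U_y)$ is bijective for $i=1$ and injective for $i=2$.

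The point $y$ gives a section of $\tilde p$ over $\tilde U_y$. It follows that $H^2(\tilde U)\to H^2(\tilde I)$ is injective. By the Leray spectral sequence, $\xi$ extends to a class $\tilde\xi\in H^1(\tilde I)$. After subtracting a class from $\tilde U$, we may assume that $\tilde\xi$ is zero on this section.

The section is a general fibre of the projection $\tilde I\to Y$. This projection is smooth and its image omits only finitely many points. Nori's lemma \cite[Lemma 1.5]{nori} states that, for a morphism of smooth connected varieties with connected general fibre and a smooth point in every fibre outside codimension $2$, the sequence of fundamental groups is right exact. So
\[
\pi_1(\tilde U_y)\to\pi_1(\tilde I)\to\pi_1(Y)\to1
\]
is exact, and $\tilde\xi$ comes from $Y$.
\end{proof}

\begin{proposition}\label{propspan}
The set $\Delta^\circ$ spans $V^\circ$. Hence $\Delta$ spans $V$.
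\end{proposition}
\begin{proof}
Take the basepoint to be general, and apply Lemma \ref{lemspan} to $Y\subseteq X^\circ$ and $C=S^\circ\cap Y$. Lift a class in $V^\circ$ to $H_1(C)$. Its image in $H_1(Y)$ vanishes in $H_1(X^\circ)=H_1(\Sigma^\circ)$, so it is a combination of meridians of the curves in $X^\circ\setminus Y$. None of these curves is contracted by $\phi$, so each meets $S^\circ$ transversally at a general point. Subtracting small loops around these points changes the lift into an element of the kernel of $H_1(C)\to H_1(Y)$.
\end{proof}

\section{The vanishing lattice}\label{secvl}

\subsection{Janssen's results and two consequences}
In this subsection $(V,\Delta)$ is any vanishing lattice. Put $\ov V=V/2V$, let $\ov V_0$ be its radical and let $\ov\Delta$ be the image of $\Delta$. For non-degenerate $V$ we regard $V^*$ as a lattice in $V\otimes\Q$. We use three results from \cite{jan1}.
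\begin{itemize}
\item[(J1)] (Theorem 2.5.) If $V$ is non-degenerate, $\Gamma_\Delta$ contains every $\psi\in Sp(V)$ with $(\psi-1)V^*\subseteq2V$. In particular it has finite index in $Sp(V)$.
\item[(J2)] (Theorem 2.9.) A vector $x\in V$ lies in $\Delta$ if and only if $\la x,V\ra=\Z$ and its reduction lies in $\ov\Delta$.
\item[(J3)] (Classification over $\Z_2$; see also \cite[\S5.2]{bar}.) Suppose that $\ov\Delta$ contains six vectors with intersection graph $E_6$. We then call the lattice {\em non-special}. If some quadratic function $q$ equals $1$ on $\ov\Delta$, then $\ov\Delta=\{x\notin\ov V_0:q(x)=1\}$, and $\Gamma_\Delta$ induces all isometries of $(\ov V,q)$ which fix $\ov V_0$ pointwise. Otherwise $\ov\Delta=\ov V\setminus\ov V_0$, and $\Gamma_\Delta$ induces all symplectic automorphisms which fix $\ov V_0$ pointwise. These are the {\em orthogonal} and {\em symplectic} types.
\end{itemize}

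Let $\Delta'$ be a set of vectors in a lattice, stable under $\Gamma_{\Delta'}$. Join two of them if their pairing is $\pm1$, and consider the connected components of this graph. Each component is stable under its own transvections, since $T_\delta$ fixes $\delta$. If $\la\delta,\delta'\ra=1$, then $T_{\delta'}T_\delta(\delta')=\delta$. So a component with more than one element is a vanishing lattice on its span.

\begin{lemma}\label{lemcomponents}
Suppose that the spans $V_1,V_2$ of two components $\Delta_1,\Delta_2$ both contain vectors $x,y$ with $\la x,y\ra=1$. Then $\Delta_1=\Delta_2$.
\end{lemma}
\begin{proof}
Some element of $\Delta_1$ has odd pairing with $x$. Adding an even multiple of $y$ gives $\delta_1$ with $\la x,\delta_1\ra=1$, and $\delta_1\in\Delta_1$ by (J2). As $x\in V_2$, some element of $\Delta_2$ has odd pairing with $\delta_1$. Adding an even multiple of $y$ and then an even multiple of $x$ gives $\delta_2$ with $\la x,\delta_2\ra\in\{1,2\}$ and $\la\delta_2,\delta_1\ra=1$. The ideal $\la\delta_2,V_2\ra$ contains $2$. It also contains an odd number, since $\delta_2$ is congruent modulo $2V_2$ to an element of $\Delta_2$. So $\delta_2\in\Delta_2$ by (J2), and it is joined to $\delta_1$.
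\end{proof}

\begin{proposition}\label{propcongruence}
Let $(V,\Delta)$ be a non-degenerate, non-special vanishing lattice contained in a unimodular symplectic lattice $\Lambda$. Define $G$ and $V^\#$ as in \S\ref{secresults}, with $\Lambda$ in place of $\Lambda_S$.
\begin{enumerate}
\item If the type is symplectic and $\Lambda/V$ is torsion free, then $\Gamma_\Delta=G$.
\item Let $q$ be a quadratic function on $\Lambda$ equal to $1$ on $\Delta$. Then $\psi\mapsto Q_\psi$ is a homomorphism from $G_q$ to the group of functions $V^\#/\Lambda\to\Q/2\Z$, and its kernel is $\Gamma_\Delta$. If $\Lambda/V$ is torsion free, then $\Gamma_\Delta=G_q$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $V^\#=V^*\oplus V^\perp$, where $V^\perp\subset\Lambda\otimes\Q$, and $G$ fixes $V^\perp$ pointwise. Let $\psi\in G$ and $y,y'\in V^\#$, and put $z=\psi y-y$, $z'=\psi y'-y'$. Then $z\in\Lambda$, because $\la z,x\ra=\la y,\psi^{-1}x-x\ra\in\Z$ for $x\in\Lambda$. Since $\psi$ is symplectic,
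\begin{equation}\label{equsymp}
\la y,z'\ra+\la z,z'\ra=\la y',z\ra.
\end{equation}
In case (2) it follows that
\[
Q_\psi(y+y')-Q_\psi(y)-Q_\psi(y')=2\la y',z\ra\quad\text{in }\Q/2\Z.
\]
For $y'\in\Lambda$ we have $Q_\psi(y')=q(\psi y')-q(y')=0$. So $Q_\psi$ is defined on $V^\#/\Lambda$. Expanding the definition gives $Q_{\psi\psi'}(y)=Q_\psi(\psi'y)+Q_{\psi'}(y)$, so $Q$ is a homomorphism. Direct substitution shows that
\begin{equation}\label{equQT}
Q_{T_\delta}=0\quad\text{if $\delta\in V$ and $q(\delta)=1$.}
\end{equation}
If $Q_\psi=0$, then $\la y',z\ra\in\Z$ for all $y'$, which means $(\psi-1)V^\#\subseteq V$. If $\Lambda/V$ is torsion free, then $V^\#=\Lambda+V^\perp$. In that case this inclusion holds for all $\psi\in G$, and $Q$ is zero.

It remains to show that $\psi\in\Gamma_\Delta$, assuming that $(\psi-1)V^*\subseteq V$, and in case (2) that $\psi\in G_q$ and $Q_\psi=0$. Such a $\psi$ fixes $\ov V_0$ pointwise. By (J3) we may assume that it lies in the group
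\[
\mathcal K=\{\psi\in Sp(V):(\psi-1)V^*\subseteq V,\ (\psi-1)V\subseteq2V\}.
\]
For $\psi\in\mathcal K$, consider the form $B_\psi(y,y')=\la y,\psi y'-y'\ra$ mod $2$ on $V^*$. It vanishes when either argument is in $V$, so it is a tensor in $\ov V_0\otimes\ov V_0$. It is symmetric by \eqref{equsymp}. The map $\psi\mapsto B_\psi$ is a homomorphism on $\mathcal K$, and its kernel lies in $\Gamma_\Delta$ by (J1). So we need only realise $B_\psi$ by an element of $\Gamma_\Delta\cap\mathcal K$.

Suppose that $x_1,\dots,x_r\in\ov\Delta$ are pairwise orthogonal and $\sum x_i\otimes x_i\in\ov V_0\otimes\ov V_0$. Then the product of the transvections in lifts of the $x_i$ to $\Delta$ lies in $\mathcal K$ and realises this tensor. This gives the following tensors.
\begin{itemize}
\item[(a)] $w\otimes w'+w'\otimes w$ for $w,w'\in\ov V_0$, provided $q(w)=q(w')=0$ in case (2). Use $x,x+w,x+w',x+w+w'$ for any $x\in\ov\Delta$.
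\item[(b)] $w\otimes w$ for $w\in\ov V_0$, provided $q(w)=1$ in case (2). As $\dim\ov V/\ov V_0\ge6$, there are pairwise orthogonal $f_1,f_2,f_3$ which are independent modulo $\ov V_0$. In case (2) we arrange that $q(f_i)=0$ by adding $w$ if necessary. The sum of $x\otimes x$ over the eight points of $w+{\rm span}(f_1,f_2,f_3)$ is zero. The seven points other than $w$ lie in $\ov\Delta$.
\end{itemize}
In case (1) the tensors (b) span all symmetric tensors. In case (2), choose a basis $w_i$ of $\ov V_0$ with $q(w_i)=0$ for $i>1$. The condition $Q_\psi=0$ says that the matrix of $B_\psi$ satisfies $B_{ii}=q(w_1)B_{1i}$. If $q(w_1)=0$, the diagonal is zero and (a) suffices. If $q(w_1)=1$, use (b) with $w_1+w_i$ and $w_1$ to clear the first row. The diagonal is then zero, and (a) finishes the proof.
\end{proof}

\subsection{Construction of the vanishing lattice}
We return to the set $\Delta$ of \S\ref{secspectral}. It is a $\Gamma$-orbit up to sign, but $\Gamma$ may be larger than $\Gamma_\Delta$. So it is not yet clear that $\Delta$ is a $\Gamma_\Delta$-orbit.

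\begin{proposition}\label{propvl}
The pair $(V,\Delta)$ is a vanishing lattice.
\end{proposition}
\begin{proof}
By Proposition \ref{propspan}, it suffices to find a $\Gamma$-invariant component of $\Delta$ with more than one element. Such a component is stable under $-1$, and so is all of $\Delta$. By Propositions \ref{proparcs} and \ref{propcycles}, with (C1) and (C2), we know that
\begin{equation}\label{equray}
\text{on a cyclic ray, some component of $\Delta$ has span containing $\iota(M_v)$.}
\end{equation}

Choose an affine subspace $\B'\subset\B$ complementary to the pencil $N_0$, and a Hermitian norm on $N_0$. By \eqref{equtwo}, the unit sphere of $N_0$ has a finite cover by connected open sets $O_i$ with the following property. There is a closed disc $U_i\subset\Sigma^\circ$ such that each $v\in\ov O_i$ has exactly two zeros in $U_i$, counted with multiplicity, and none on its boundary. Choose a continuous function $\mu>0$ on $\B'$ such that $S_{a+R^nv}$ is unbranched over $\partial U_i$ whenever $v\in O_i$ and $R>\mu(a)$. Put
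\[
\Omega_i=\{a+R^nv : a\in\B',\ v\in O_i,\ R>\mu(a)\}\cap\Breg,\qquad\Omega=\textstyle\bigcup_i\Omega_i.
\]

Each $\Omega_i$ is connected. By Ehresmann's theorem, the parts of the spectral curves over $U_i$ form a fibre bundle over $\Omega_i$. The images of their first homology in $\Lambda_S$ form a local system $J_i$. On a cyclic ray in $\Omega_i$, the group $J_i$ is spanned by the cycles of the arc in $U_i$. So it lies in $\iota(M_v)$ and contains two vectors with pairing $1$. By \eqref{equray}, Lemma \ref{lemcomponents} and parallel transport, at every point of $\Omega_i$ there is a unique component of $\Delta$ whose span contains $J_i$. Every connected component of $\Omega_i\cap\Omega_{i'}$ contains a cyclic ray, so by \eqref{equray} these choices agree on overlaps. We have found a component of $\Delta$ which is invariant under $\pi_1(\Omega)$.

It remains to see that $\pi_1(\Omega)\to\pi_1(\Breg)$ is onto. Over a dense Zariski open subset $\B''\subseteq\B'$, the projection $\Breg\to\B'$ is a fibre bundle whose fibres are dense Zariski open subsets of planes. The set $\Omega$ meets such a fibre in the complement of a ball. This complement is connected. It contains the intersection of the fibre with a general affine line, so by Zariski's theorem it carries the whole fundamental group of the fibre. Finally, over $\B''$ the map $\Omega\to\B'$ is a surjective submersion with connected fibres, so it is onto on fundamental groups. The claim follows.
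\end{proof}

\subsection{Classification}

\begin{theorem}\label{thmgeneral}
Suppose that $\B$ satisfies (H1)--(H3). Then $\Gamma$ has finite index in $Sp(\Lambda_P)$. If $(n,k)\ne(3,3)$, then $(V,\Delta)$ is non-special. Whenever it is non-special:
\begin{enumerate}
\item It is of orthogonal type if (O) holds, and of symplectic type otherwise.
\item If the $d_x$ are pairwise coprime, then $V=\Lambda_P$ and $\Gamma=\Gamma_\Delta$. This group is $G$ in the symplectic case. In the orthogonal case it is $G_q$, for a monodromy invariant quadratic function $q$ on $\Lambda_S$.
\end{enumerate}
\end{theorem}
\begin{proof}
Finite index follows from (J1) and Propositions \ref{propV} and \ref{propvl}. If $(n,k)\ne(3,3)$, the lattice is non-special by Proposition \ref{proparcs}(2), Proposition \ref{propcycles} and (C3).

A quadratic function on $V$ which equals $1$ on $\Delta$ pulls back to $q^\circ|_{V^\circ}$, because $\Delta^\circ$ spans $V^\circ$. So such a function exists exactly when (O) holds. This proves (1).

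For (2), Proposition \ref{propV} gives $V=\Lambda_P$ and $\Gamma_\Delta\subseteq\Gamma\subseteq G$. In the symplectic case apply Proposition \ref{propcongruence}(1). In the orthogonal case, (O) says that $\pi_*\ell_p\mapsto\ord_p\omega$ defines a homomorphism from the span of the $\pi_*\ell_p$ to $\Z_2$. This span is a direct summand of $H_1(\Sigma^\circ)$, as the quotient is $H_1(\Sigma)$. Extend the homomorphism to $\chi:H_1(\Sigma^\circ)\to\Z_2$. Then $q^\circ+\chi\pi_*$ descends to a monodromy invariant quadratic function $q$ on $\Lambda_S$, equal to $1$ on $\Delta$. Now apply Proposition \ref{propcongruence}(2).
\end{proof}

\section{Proofs of the main theorems}\label{secproofs}

\subsection{The exact group}
The following theorem includes subspaces of the Hitchin base, for use in \S\ref{secappl}.

\begin{theorem}\label{thmgraded}
Let $\B=\bigoplus W_j$ with $W_j\subseteq H^0(\Sigma,L^j)$. Suppose that $\B$ satisfies (H1)--(H3), that its general spectral curve is smooth, and that $(V,\Delta)$ is non-special. Then the conclusion of Theorem \ref{thmexact} holds with $\B$ in place of $\A$.
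\end{theorem}
\begin{proof}
If $x\in F$, the general spectral curve is totally ramified over $x$, so $d_x=n$. If $x\notin F$, its equation over $x$ has a simple root, since the lowest non-zero coefficient can be varied freely. So $d_x=1$. By Proposition \ref{propV}, our two definitions of $V$ agree. Since $S$ is smooth, ${\rm div}(\omega)=\pi^*{\rm div}(\eta)$.

Suppose that $F=\emptyset$ and $(n-1)l$ is odd. Take $m_p=1$ at one unramified point over each $x\in E$, and $m_p=0$ elsewhere. Then $\sum m_p\ord_p\omega=2g-2+(n-1)l$ is odd. So (O) fails, and $\Gamma=G$ by Theorem \ref{thmgeneral}.

In the remaining cases choose $\eta$ as in \S\ref{secresults}. Then $q^\circ$ descends to the function $q$ defined there, and $\Gamma_\Delta\subseteq\Gamma\subseteq G_q$. By Proposition \ref{propcongruence}(2), it suffices to show that $Q(\Gamma)$ is generated by $Q_1,\dots,Q_s$. The group $\Gamma$ is generated by meridians of the codimension one components of the locus of singular spectral curves, so we evaluate $Q$ on these meridians.

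Non-reduced curves occur in codimension at least $2$. Indeed, if the zero section is a component then $a_n=0$. Any other multiple component gives a fibre of $\mathcal N\to\B$ of positive dimension, and $\dim\mathcal N=\dim\B-1$. So the monodromy of a meridian is a product of local monodromies of isolated singularities.

A singular point which is not over $F$ contributes a product of Picard--Lefschetz transformations. Their cycles lie over a small disc which is disjoint from $F$ and on which $\eta$ has even orders. So they belong to $V$ and have $q=1$, as in \S\ref{secquad}. By \eqref{equQT} they contribute zero to $Q$.

The curve $S_a$ is singular over $x\in F_i$ exactly when $a$ lies in the hyperplane $da_n(x)=0$, which depends only on $i$. On a disc transverse to this hyperplane, the equation near the singular point is
\[
\lambda^n+z\big(h_0(\lambda,z)+\tau h_1(\lambda,z)\big)=0,\qquad h_0(0,0)=0,\quad h_1(0,0)\ne0.
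\]
Inside a Milnor ball, replace $h_0$ by $h_0+(\epsilon_1\lambda+\epsilon_2z)h_1$, with $\epsilon_1,\epsilon_2$ small and general. This does not change the monodromy around the boundary of the $\tau$-disc. The class in $\Lambda_S/V$ of a loop in the ball, and its value under $q$, are given by winding numbers of $z$ and $\omega$. So they can be computed in the perturbed family.

The singular points with $z\neq0$ are the critical points of $\tau$ as a function of $(\lambda,z)$. They are now non-degenerate, and contribute zero as before. The only other singular point is the origin, for $\tau=0$. It is a node with one branch transverse to $z=0$. The total space has an $A_{n-1}$ singularity there, so the local monodromy is $T_\delta^n$, where $\delta$ is the vanishing cycle. Represent $\delta$ by a loop on the transverse branch. It winds once around $x$, and $\omega$ has order $\ord_x\eta-1$ on that branch. So $\delta=\pm\ell_x$ in $\Lambda_S/V$, and $q(\delta)=1+\ord_x\eta$. It follows that $T_\delta^n\in G_q$. For $y\in V^\#$ put $m=n\la\delta,y\ra\equiv\pm m_x \pmod n$. Then $T^n_\delta y-y=m\delta$, and
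\[
Q_{T_\delta^n}(y)=-\frac{m^2}{n}+m\,q(\delta)=-\Big(\frac{m_x^2}{n}+(1+\ord_x\eta)m_x\Big)\quad\text{in }\Q/2\Z.
\]
Summing over $x\in F_i$, a meridian of the $i$-th hyperplane has image $\pm Q_i$, the sign depending on its orientation. All other meridians have image zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexact}]
Let $D$ be the fixed part of $|L^n|$. Then (H1) holds, since $k=2$ would force $g=0$ and $nl=2$. Birationality is (H3). It implies (H2), since functions of the form $a_n/\lambda^n$ cannot generate the function field. If $(n,k)\neq(3,3)$, apply Theorems \ref{thmgeneral} and \ref{thmgraded}.

If $n=k=3$, then $g\le1$, $l=1$ and $F=\emptyset$. For $g=0$ the lattice $\Lambda_S$ has rank $2$, and $\Gamma_\Delta=SL(2,\Z)$, so $\Gamma=G_q$. For $g=1$ the space $\ov V$ is non-degenerate of dimension $6$. The computation in \cite[\S3.5]{bar}, recalled in the proof of Theorem \ref{thmdegree} below, shows that $q$ has Arf invariant $1$ on it. The special vanishing lattices on such a space are $A^{ev}(6,0)$ and $A'(6,0)$, and both have Arf invariant $0$ \cite[\S5.2]{bar}. So $(V,\Delta)$ is non-special and Theorem \ref{thmgraded} applies.
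\end{proof}

\subsection{The criterion for finite index}

\begin{proof}[Proof of Theorem \ref{thmcriterion}]
We have just seen that (1) implies (H1)--(H3), so (2) follows from Theorem \ref{thmgeneral}. Clearly (2) implies (3). Suppose now that $\A$ is not birational. Let $d$ be the greatest common divisor of those $j\in\{2,\dots,n\}$ with $H^0(L^j)\neq0$.

If $d>1$, multiplication of $\lambda$ by $e^{2\pi i/d}$ preserves every spectral curve, and so commutes with $\Gamma$. In this case $a_{n-1}=0$, so smoothness of $S_a$ forces $a_n$ to have simple zeros. Thus the cyclic curve $\lambda^n+a_n=0$ is smooth. On its space $\Lambda_P\otimes\C$, every $n$-th root of unity other than $1$ is an eigenvalue of $t$, with multiplicity $nl+2g-2>0$. As $n\ge3$, the operator $t^{n/d}$ is not a scalar. So the representation is reducible.

If $d=1$, the field generated by the $a_j/\lambda^j$ contains a function $y=\lambda/\sigma$, with $\sigma$ a meromorphic section of $L$. It then equals $\C(\Sigma')(y)$, where $\C(\Sigma')\subseteq\C(\Sigma)$ is generated by the $a_j/\sigma^j$. By assumption the map $f:\Sigma\to\Sigma'$ has degree at least $2$. The equation $s_a/\sigma^n=0$ defines a curve $S'_a$ over $\Sigma'$. After normalising, we get a family of maps $S_a\to S'_a$ over a dense Zariski open subset of $\A$. So the kernel of $\Lambda_P\to H_1(S')$ is a $\Gamma$-invariant primitive sublattice.

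We show that it is neither zero nor everything, working on a general cyclic ray $a+R^nv$. Since $h^0(L^n)\ge3$, the zeros of $v$ in $\Sigma^\circ$ form at least two fibres of $f$. Join the images of two of these fibres by an arc in general position, and let $\gamma_1,\gamma_2$ be two of its lifts. The parts of $S$ over small neighbourhoods of $\gamma_1$ and $\gamma_2$ are disjoint, and map isomorphically onto the same part of $S'$. Label the cycles so that $c_{\gamma_1}$ and $c_{\gamma_2}$ have the same image. As $\la c_{\gamma_1},tc_{\gamma_1}\ra=\pm1$, this image is non-zero, and $c_{\gamma_1}-c_{\gamma_2}$ is a non-zero element of the kernel.
\end{proof}

\begin{remark}\label{rempencil}
The theorem fails when $h^0(L^n)=2$. Let $g\ge7$ and let $f:\Sigma\to\PP^1$ have degree $4$, with a single pole $p$ and otherwise simple critical points with distinct values. Take $n=4$ and $L=\mathcal O(p)$. The covering group of $f$ is the symmetric group, so $\C(\Sigma)/\C(f)$ has no intermediate field. A non-constant function of degree at most $3$ would generate $\C(\Sigma)$ over $\C(f)$, and Castelnuovo's inequality would give $g\le6$. So $h^0(L^3)=1$, $h^0(L^4)=2$, and the spectral curves are
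\[
y^4+\alpha_2y^2+\alpha_3y+\alpha_4+\beta f=0
\]
with constant coefficients $\alpha_i,\beta$. Thus $\A$ is not birational. For each finite critical value $\tau$ of $f$, the curve $y^4+f=\tau$ has a single singular point. It has type $A_3$ and is versally deformed by $\A$. So $\Gamma$ contains the transvections in the cycles of the vanishing arcs of $f$. These arcs include a graph onto which $\Sigma\setminus\{p\}$ retracts. By (C1), (C2) and (C4), its cycles generate a vanishing lattice on $\Lambda_P$. By (J1), $\Gamma$ has finite index.
\end{remark}

\subsection{Rank two}

\begin{proof}[Proof of Theorem \ref{thmranktwo}]
Condition (H1) holds with $N=\A$ and $D=F$, and $S^\circ=C_v$. Suppose that $|L^2|$ is birational. Then a general section with a double zero in $\Sigma^\circ$ has no other multiple zero. So $T_{c_\gamma}\in\Gamma$ for every vanishing arc, and hence for every admissible arc. By Proposition \ref{proparcs}, (C1) and (C2), the cycles of admissible arcs form a vanishing lattice $(M_v,\Delta')$. Its image in $\Lambda_P$ has finite index, so $\Gamma$ has finite index by (J1).

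We claim that $c_\gamma\in\Delta'$ for every arc $\gamma$ in $\Sigma^\circ$. The rule $c_\gamma\mapsto[\gamma]$ identifies $M_v/2M_v$ with $H_1(\Sigma^\circ,P;\Z_2)$, and the pairing counts common boundary points. For distinct $p,p'\in P$, let $\delta_{pp'}$ be the class of an arc from $p$ to $p'$ in the disc of Proposition \ref{proparcs}(2). Put
\[
K_{pp'}=\{w\in H_1(\Sigma^\circ;\Z_2):\delta_{pp'}+w\in\ov{\Delta'}\}.
\]
These sets contain $0$. Applying a transvection gives $K_{pp'}+K_{p'p''}\subseteq K_{pp''}$ for distinct $p,p',p''$. As $k\ge3$, they all equal one subgroup. This subgroup is all of $H_1(\Sigma^\circ;\Z_2)$, since $\Delta'$ spans. Every arc has an adjacent arc, so the claim follows from (J2).

The group $\Gamma$ is generated by the meridians in a general affine line of $\A$. Those coming from double zeros in $\Sigma^\circ$ give transvections $T_{c_\gamma}$. There is one further meridian for each hyperplane of sections of $L^2(-F)$ vanishing at a point of $E$. Near each point $x\in E$ defining this hyperplane, the meridian rotates $e$ zeros about $x$ through the angle $2\pi/e$. If $x\notin F$, this braid is a product of half twists along arcs joining these zeros. If $x\in F$, it is such a product times the square of the half twist along a short arc from $x$ to one of them. This gives the stated generators.

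Now let $F=\emptyset$. In the birational case, $\Gamma$ is the group of the vanishing lattice generated by the cycles of all arcs. This lattice depends only on the topology of the double cover, and has type $A'$ by \cite[\S\S5.2, 6]{bar}. For the converse, the quotient of $\Lambda_P/2\Lambda_P$ by its radical is the space of even sets of branch points modulo complements. A vanishing lattice of type $A'$ induces on this space a group of order $(2l)!$ if $l\ge3$, and of order $6$ if $l=2$. If $|L^2|$ is not birational, the monodromy preserves a partition of the branch points into at least two blocks of size at least two. It therefore induces a smaller group, of order at most $2$ when $l=2$.
\end{proof}

\subsection{The degree bound}

\begin{proof}[Proof of Theorem \ref{thmdegree}]
If $nl>2g$, then $L^n$ is very ample, $h^0(L^n)\ge3$ and $F=\emptyset$. The case $n=2$ follows from Theorem \ref{thmranktwo}. For $n\ge3$ we have $(n-1)l\ge g$, so $H^0(L^{n-1})\ne0$ and $\A$ is birational. By Theorem \ref{thmexact} and its proof, $\Gamma=\Gamma_\Delta$ and $V=\Lambda_P$. The type is orthogonal if $(n-1)l$ is even, and symplectic otherwise.

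The elementary divisors of $\Lambda_P$ and the Arf invariant of $q|_{\Lambda_P}$ are computed in \cite[\S\S3.4, 3.5]{bar}. Those computations use only the topology of a smooth cyclic cover, the formula $\pi_*\mathcal O_S=\bigoplus_{i=0}^{n-1}L^{-i}$ and the mod $2$ index, so they apply for all $g$ and $l$. The Arf invariant is $l+2l+\dots+ml$ for $n=2m+1$. It is $(1+3+\dots+(2m-1))l/2$ for $n=2m$ with $l$ even. By Janssen's classification \cite{jan2}, these data give the types listed.

Now let $4\le nl\le2g$. Take $\Sigma$ hyperelliptic, $p$ a Weierstrass point and $L=\mathcal O(lp)$. For $j\le n$, the space $H^0(\mathcal O(jlp))$ consists of the polynomials of degree at most $jl/2$ in the hyperelliptic coordinate. So $h^0(L^n)\ge3$, and $|L^n|$ has at most one simple base point, with none if $nl$ is even. Thus smooth spectral curves exist. Neither $\A$ nor $|L^n|$ is birational. By Theorem \ref{thmcriterion} and (J1) for $n\ge3$, and by Theorem \ref{thmranktwo} for $n=2$, the conclusion fails.
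\end{proof}

\begin{corollary}
Let $L$ be globally generated and $nl\ge3$. The conclusion of Theorem \ref{thmdegree} holds if and only if $|L^n|$ defines a birational map.
\end{corollary}
\begin{proof}
Here $h^0(L^n)\ge n+1$, $F=\emptyset$ and smooth cyclic spectral curves exist. For $n=2$ use Theorem \ref{thmranktwo}. For $n\ge3$ choose a non-zero $\sigma\in H^0(L)$. The field generated by the $a_j/\lambda^j$ is also generated by $\lambda/\sigma$ and the functions $v/\sigma^n$ with $v\in H^0(L^n)$. So $\A$ is birational exactly when $|L^n|$ is. Now argue as in the preceding proof.
\end{proof}

\section{Applications to Higgs bundle moduli spaces}\label{secappl}

\subsection{Hitchin systems with poles}
Let $D_1,\dots,D_n$ be effective divisors and let $\B$ be any translate of $\bigoplus_jH^0(\Sigma,L^j(-D_j))$. Suppose that
\[
n\ge3,\qquad \deg L^n(-D_n)\ge\max(2g+1,4),\qquad H^0(\Sigma,L^{n-1}(-D_{n-1}))\neq0.
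\]
Then (H1) and (H2) hold with $k\ge4$. So does (H3), since the space $N$ embeds $\Sigma$ and the section $u\lambda$ is linear on the fibres of $\pi$. Theorem \ref{thmgeneral} therefore applies to $\B$.

Now let $g\ge2$, let $D_0\neq0$ be a reduced divisor and put $L=K(D_0)$. Choose a flag type at each point of $D_0$. The base of the strongly parabolic Hitchin system is a linear space of the above form with $D_0\le D_j\le jD_0$ \cite{bk,sww}. By Su--Wang--Wen \cite{sww}, a general fibre is a component of the Picard variety of the normalised spectral curve. The ramification indices over $x\in D_0$ are the parts of the partition conjugate to the flag type, so $d_x$ is their greatest common divisor.

\begin{corollary}
For $g\ge2$, $n\ge3$ and any flag types, the monodromy group of the strongly parabolic Hitchin system has finite index in $Sp(\Lambda_P)$. If the $d_x$ are pairwise coprime, it is given by Theorem \ref{thmgeneral}(2). For full flags it is given by Theorem \ref{thmexact}(2), where $F$ is the support of $D_0$ and each $F_i$ is a single point.
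\end{corollary}
\begin{proof}
The displayed conditions hold because $L^j(-D_j)$ contains $K^j$. For full flags $D_j=D_0$ and the general spectral curve is smooth, so Theorem \ref{thmgraded} applies. The forms $da_n(x)$ are evaluations of sections of the very ample bundle $L^n(-D_0)$ at distinct points. So no two are proportional.
\end{proof}

\subsection{Restriction of cohomology}
Let $\mathcal M$ be the quasi-projective moduli space \cite{nit} of semistable $L$-twisted Higgs bundles of rank $n$, with fixed determinant of any degree and trace-free Higgs field. The following extends the result of \cite[\S7]{bar}, by the same final step.

\begin{corollary}
Suppose that $h^0(L^n)\ge3$, and that $\A$ is birational if $n\ge3$, or $|L^2|$ is birational if $n=2$. This holds for example when $nl>2g$. Then the image of $H^*(\mathcal M,\Q)$ in the cohomology of a regular fibre is spanned by the powers of the polarization class.
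\end{corollary}
\begin{proof}
We may assume that $\Lambda_P\ne0$. The image consists of $\Gamma$-invariant elements of $\wedge^*(\Lambda_P^*\otimes\Q)$. By Theorems \ref{thmcriterion} and \ref{thmranktwo}, $\Gamma$ is Zariski dense in the symplectic group. So the invariants are spanned by the powers of the symplectic form. An ample class on $\mathcal M$ restricts to a non-zero multiple of this form, so all of these powers occur.
\end{proof}

\end{document}
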